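\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\Q{\mathbb{Q}}
\newcommand\hpi{\hat{\pi}}

\begin{document}

\title{The center of the Goldman Lie algebra\\ in infinite genus, via cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawazumi and Kuno proved that the only central elements of the Goldman Lie
algebra of the infinite genus surface $\Sigma_{\infty,1}$ are the multiples
of the constant loop. We give a short proof, which uses only van Kampen's
theorem and the description of conjugacy classes in a free group by
cyclically reduced words. The same argument determines the center over any
commutative ring.
\end{abstract}

\section{Introduction}

For a connected oriented surface $S$, write $\hpi(S)$ for the set of free
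homotopy classes of oriented loops, $|\alpha|$ for the class of a loop
$\alpha$, and $1$ for the class of a constant loop. Goldman \cite{Go} showed
that the formula
\begin{equation}\label{goldman}
[\,|\alpha|,|\beta|\,]=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,|\alpha_p\beta_p|
\end{equation}
defines a Lie bracket on the vector space $\Q\hpi(S)$ with basis $\hpi(S)$.
Here $\alpha$ and $\beta$ are any representatives in general position,
$\varepsilon_p$ is the sign of the crossing at $p$, and $\alpha_p$, $\beta_p$
are the two loops based at $p$. Products of paths are read from left to right.

A constant loop can be moved off any other loop, so $1$ lies in the center
$Z(\Q\hpi(S))$. For closed $S$, Etingof \cite{E} confirmed the conjecture of
Chas and Sullivan that $1$ spans the center. Our subject is an open surface.
Write $\Sigma_{g,n}$ for the compact connected oriented surface of genus $g$
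with $n$ boundary circles. Attaching a copy of $\Sigma_{1,2}$ along the
boundary turns $\Sigma_{g,1}$ into $\Sigma_{g+1,1}$, and $\Sigma_{\infty,1}$
is the union of the resulting increasing sequence.

\begin{thm}[Kawazumi--Kuno \cite{KK}]\label{main}
$$Z(\Q\hpi(\Sigma_{\infty,1}))=\Q1.$$
\end{thm}

The original proof passes through symplectic expansions, the invariant theory
of the symplectic group, and the center of a Lie algebra of chord diagrams.
Later Kabiraj \cite{Kab} showed that the center for $\Sigma_{g,1}$, among other
surfaces of finite type, is spanned by the powers of peripheral loops.
Theorem \ref{main} follows from this by letting $g$ grow, and that is the
shortest earlier route we know. Kabiraj's proof takes brackets with high
powers of simple closed geodesics and rules out cancellation by
quasi-geodesic estimates in the hyperbolic plane. Hyperbolic geometry is also
the tool of Chas and Kabiraj \cite{CK} for unoriented loops and of Wakuda
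\cite{W} for the pair of pants. For completed Goldman Lie algebras, see
\cite[Theorem 4.15 and Remark A.7]{AKKN}.

We prove Theorem \ref{main} directly from (\ref{goldman}). A given element $u$
is supported on some $\Sigma_{g,1}$, which is a disk with bands. We take its
bracket with a loop that cuts across one band and closes up through the next
handle. Each term is then a cyclic word in which a new letter $t$ occurs
exactly once. This letter marks the place where the word was cut open, and
with the place marked no two terms can cancel. The spare handle is essential
to the argument, so we do not recover the theorems of Etingof and Kabiraj.

The ingredients have precedents. Chas \cite{Ch1,Ch2} used cyclic words, and
then amalgamated products and HNN extensions, to show that there is no
cancellation in the bracket of a loop with a simple closed curve. The operators
$\partial_i$ below are free group versions of the cyclic derivatives of Rota,
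Sagan and Stein \cite{RSS}, and Lemma \ref{kernel} is the analogue of
Voiculescu's computation of the kernel of the cyclic gradient \cite{V}.
Geometrically, $\partial_i$ gives the Kawazumi--Kuno action \cite{KK2} of free
loops on an arc. Faithfulness of that action modulo $\Q1$ was obtained in
\cite{KK2} using symplectic expansions. A loop in the next handle also appears
in the last step of \cite{KK}. Our contribution is to observe that such a
handle lets a single bracket record a whole cyclic derivative, so that nothing
need be known about the center in finite genus. None of the results just
mentioned is used in the proof.

Section 2 contains two lemmas on words. In \S3 we compute one bracket and
deduce Theorem \ref{main}. The appendix, which is not needed for that theorem,
treats other coefficient rings.

\section{Cyclic words}

A word in a basis of a free group is \emph{cyclically reduced} if it is reduced
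and its last letter is not the inverse of its first. Every conjugacy class
contains a cyclically reduced word, and this word is unique up to cyclic
permutation \cite[\S1.4]{MKS}.

Let $\pi$ be the free group on $x_1,\dots,x_r$, and let $\hpi$ be its set of
conjugacy classes. We write $|v|$ for the conjugacy class of an element $v$,
and extend this notation linearly to group rings.

\subsection{Cyclic derivatives}

Let $w=s_1\cdots s_n$ be a cyclically reduced word, with letters
$s_k\in\{x_1^{\pm1},\dots,x_r^{\pm1}\}$. Its cyclic permutations are
$w_k=s_k\cdots s_ns_1\cdots s_{k-1}$, with $k$ read modulo $n$. Put
\begin{equation}\label{der}
\partial_i|w|=\sum_{k:\ s_k=x_i}w_k\ -\sum_{k:\ s_k=x_i^{-1}}w_{k+1}.
\end{equation}
In particular $\partial_i1=0$. Permuting $w$ cyclically only reindexes the
sums, so (\ref{der}) defines a linear map $\partial_i\colon\Q\hpi\to\Q\pi$.

\begin{lem}\label{kernel}
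If $u\in\Q\hpi$ satisfies $\partial_iu=0$ for all $i$, then $u\in\Q1$.
\end{lem}

\begin{proof}
Suppose that a class $|w|\neq1$, with $w$ cyclically reduced, has nonzero
coefficient in $u$. Choose $i$ so that $x_i$ or $x_i^{-1}$ occurs in $w$. Then
the two sums in (\ref{der}) are not both empty. The words in the first sum
begin with $x_i$, and those in the second end with $x_i^{-1}$. All are
cyclically reduced, so no word lies in both sums. Hence $\partial_i|w|\neq0$.
The terms of $\partial_i|w|$ belong to the conjugacy class $|w|$, so they
cannot cancel against terms coming from other classes. Thus
$\partial_iu\neq0$.
\end{proof}

\subsection{A new letter}

\begin{lem}\label{letter}
Let $G$ be a free group with a basis containing $x_1,\dots,x_r$ and a further
element $t$. If $v,v'\in\pi$ and $vt$ is conjugate to $v't$ in $G$, then $v=v'$.
\end{lem}

\begin{proof}
Write $v$ and $v'$ as reduced words. Then $vt$ and $v't$ are cyclically
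reduced, so they are cyclic permutations of each other. In each of them $t$
occurs only as the last letter, so they are the same word.
\end{proof}

\section{The surface $\Sigma_{\infty,1}$}

\subsection{A loop through the next handle}

Fix $g\geq1$, and put $\Sigma=\Sigma_{g,1}\subset S=\Sigma_{\infty,1}$. Present
$\Sigma$ as a disk $D$ with bands $B_1,\dots,B_{2g}$ attached along disjoint
arcs of $\partial D$. Choose a direction along each band, and let $x_j$ be the
loop that runs once through $B_j$ in that direction and otherwise stays in $D$.
Then $\pi=\pi_1(\Sigma)$ is free on $x_1,\dots,x_{2g}$, and
$\hpi=\hpi(\Sigma)$. Since $D$ is simply connected, any point of $D$ serves as
basepoint.

Now fix $i\in\{1,\dots,2g\}$. Let $b\subset\partial D$ be the attaching arc
through which $x_i$ enters $B_i$. Orient $b$ so that a path going from $D$ into
$B_i$ crosses it with sign $+1$, and take its initial point
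$*\in\partial\Sigma$ as basepoint. Choose a path $d$ in $\partial\Sigma$ from
the terminal point of $b$ back to $*$, and put $y=bd\in\pi$.

The group $\pi_1(\Sigma_{1,2})$ is free on one boundary loop and two other
loops. By van Kampen's theorem, each attachment of $\Sigma_{1,2}$ therefore
adds two elements to a free basis of the fundamental group. So $\pi_1(S,*)$
has a free basis containing $x_1,\dots,x_{2g}$ and a loop $t$ which lies in the
first attached copy of $\Sigma_{1,2}$. Comparing cyclically reduced words, we
may regard $\hpi$ as a subset of $\hpi(S)$.

\begin{prop}\label{bracket}
For every $u\in\Q\hpi$, the following holds in $\Q\hpi(S)$:
$$[\,u,|yt|\,]=|(\partial_iu)\,yt|.$$
\end{prop}

\begin{proof}
By linearity we may take $u=|w|$, where $w=s_1\cdots s_n$ is cyclically reduced
and nonempty. Represent $|w|$ by a generic loop $\alpha$ in the interior of
$\Sigma$ that runs through the bands as $s_1,\dots,s_n$ prescribe, and stays in
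the interior of $D$ in between. Represent $yt=b(dt)$ by a loop $\beta$ that
follows $b$ and then returns to $*$ along a generic path homotopic to $dt$
outside the interior of $\Sigma$.

The two loops meet only on $b$. There is one crossing of sign $+1$ at the
beginning of each letter $s_k=x_i$, and one of sign $-1$ at the end of each
letter $s_k=x_i^{-1}$. Join such a crossing $p$ to $*$ along $b$. Then
$\beta_p$ becomes $yt$. Since $b\subset D$, the loop $\alpha_p$ becomes $w_k$ in
the first case and $w_{k+1}$ in the second. Hence (\ref{goldman}) reads
$$[\,|w|,|yt|\,]=\sum_{k:\ s_k=x_i}|w_k\,yt|\ -\sum_{k:\ s_k=x_i^{-1}}|w_{k+1}\,yt|,$$
and this is $|(\partial_i|w|)\,yt|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We have already noted that $1$ is central. Conversely, let
$u\in Z(\Q\hpi(S))$. It involves finitely many loops, and by compactness they
all lie in some $\Sigma=\Sigma_{g,1}$. Thus $u\in\Q\hpi$, in the notation of
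\S3.1. For each $i$, with the corresponding $y$ and $t$,
Proposition \ref{bracket} gives
$$|(\partial_iu)\,yt|=0.$$
By Lemma \ref{letter} the classes $|vyt|$, $v\in\pi$, are pairwise distinct,
hence linearly independent. Therefore $\partial_iu=0$ for every $i$, and
Lemma \ref{kernel} gives $u\in\Q1$. \qed

\section{Appendix: Other coefficient rings}

Formula (\ref{goldman}) has integer coefficients, so it defines a Lie algebra
$K\hpi(S)$ over any commutative ring $K$. We keep $S=\Sigma_{\infty,1}$. For a
class $c\neq1$, let $m(c)$ be the largest $m$ such that $c$ contains an $m$-th
power. If $c=|w|$ with $w$ cyclically reduced of length $n$, then $m(c)$ is the
number of $k\in\mathbb{Z}/n$ with $w_k=w$. Indeed, a word fixed by $m$
rotations is an $m$-th power, and the $m$-th power of a cyclically reduced word
is cyclically reduced and fixed by at least $m$ rotations.

\begin{thm}
An element $u=\sum_c\lambda_c\,c$ of $K\hpi(\Sigma_{\infty,1})$ is central if
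and only if $m(c)\lambda_c=0$ for all $c\neq1$. In particular, the center is
$K1$ if $K$ is torsion-free as an abelian group. Over a field of characteristic
$\ell>0$, it is spanned by the classes of $\ell$-th powers.
\end{thm}

\begin{proof}
Let $u$ be central. The argument of \S3.2 works over $K$ up to the conclusion
that $\partial_iu=0$ for all $i$. Let $c\neq1$ occur in $u$, and choose $i$ as
in the proof of Lemma \ref{kernel}. Each word that appears in (\ref{der})
appears exactly $m(c)$ times, always with the same sign. Its coefficient in
$\partial_iu$ is therefore $\pm m(c)\lambda_c$, which must vanish.

For the converse, write $c=|\gamma^m|$ with $m=m(c)$, and represent $c$ by a
small perturbation of $\gamma$ traversed $m$ times. A crossing $p$ of $\gamma$
with a loop $\beta$ gives $m$ crossings, each contributing
$\varepsilon_p|\gamma_p^m\beta_p|$. So $[c,|\beta|]$ is divisible by $m(c)$,
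and $\lambda_c\,c$ is central whenever $m(c)\lambda_c=0$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AKKN} A.\ Alekseev, N.\ Kawazumi, Y.\ Kuno and F.\ Naef,
The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne
problem, Adv.\ Math.\ \textbf{326}, 1--53 (2018), arXiv:1703.05813

\bibitem{Ch1} M.\ Chas,
Combinatorial Lie bialgebras of curves on surfaces,
Topology \textbf{43}, 543--568 (2004)

\bibitem{Ch2} M.\ Chas,
Minimal intersection of curves on surfaces,
Geom.\ Dedicata \textbf{144}, 25--60 (2010)

\bibitem{CK} M.\ Chas and A.\ Kabiraj,
The Lie bracket of undirected closed curves on a surface,
Trans.\ Amer.\ Math.\ Soc.\ \textbf{375}, 2365--2386 (2022)

\bibitem{E} P.\ Etingof,
Casimirs of the Goldman Lie algebra of a closed surface,
Int.\ Math.\ Res.\ Not.\ (2006), arXiv:math/0407505

\bibitem{Go} W.\ M.\ Goldman,
Invariant functions on Lie groups and Hamiltonian flows of surface group
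representations, Invent.\ Math.\ \textbf{85}, 263--302 (1986)

\bibitem{Kab} A.\ Kabiraj,
Center of the Goldman Lie algebra,
Algebr.\ Geom.\ Topol.\ \textbf{16}, 2839--2849 (2016)

\bibitem{KK} N.\ Kawazumi and Y.\ Kuno,
The center of the Goldman Lie algebra of a surface of infinite genus,
Q.\ J.\ Math.\ \textbf{64}, 1167--1190 (2013), arXiv:1009.4985

\bibitem{KK2} N.\ Kawazumi and Y.\ Kuno,
The logarithms of Dehn twists,
Quantum Topol.\ \textbf{5}, 347--423 (2014), arXiv:1008.5017

\bibitem{MKS} W.\ Magnus, A.\ Karrass and D.\ Solitar,
Combinatorial group theory, Interscience, New York (1966)

\bibitem{RSS} G.-C.\ Rota, B.\ Sagan and P.\ R.\ Stein,
A cyclic derivative in noncommutative algebra,
J.\ Algebra \textbf{64}, 54--75 (1980)

\bibitem{V} D.\ Voiculescu,
A note on cyclic gradients,
Indiana Univ.\ Math.\ J.\ \textbf{49}, 837--841 (2000), arXiv:math/0005045

\bibitem{W} A.\ Wakuda,
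Separability criteria for loops via the Goldman bracket,
preprint, arXiv:2511.18503 (2025)

\end{thebibliography}

\end{document}
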